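\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Normal bundles and a conjecture of Hartshorne]{Normal bundles, projectively normal curves, and a conjecture of Hartshorne}
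\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H50, 14H60, 14C05, 14M06}

\begin{abstract} Hartshorne conjectured that a sufficiently general space curve of degree $d$ and genus $g$ has a stable normal bundle if $g<d(s-2)+1$, where $s$ is the least degree of a surface containing it. We prove this for projectively normal curves with arbitrary Hilbert function, the twisted cubic being the only exception. We also show that the statement fails for the general members of infinitely many other components of the Hilbert scheme.
\end{abstract}

\maketitle
\thispagestyle{empty}

Let $C\subset\oP^3$ be a smooth connected curve of degree $d$ and genus $g$, and let $s$ be the least degree of a surface containing $C$. The equation of such a surface gives a nonzero map $N_C\to\sO_C(s)$. Hence the normal bundle $N_C$ can be stable (resp.\ semistable) only if the number
$$\Delta=d(s-2)+1-g$$
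is positive (resp.\ nonnegative). Hartshorne \cite{Ha} conjectured that for a sufficiently general curve this is the only obstruction; see also \cite{El2}. For stability one has to leave out the curves of genus at most $1$, which carry no stable bundles of rank $2$ and even degree. We take ``sufficiently general'' to mean general in an irreducible component of the Hilbert scheme.
\par
Stability in an asymptotic range of degrees and genera was announced by Ellingsrud and Hirschowitz \cite{EH}, and Coskun, Larson and Vogt \cite{CLV} settled the question for the components which dominate the moduli space of curves. The other natural test case is that of projectively normal curves, which is studied in \cite[Ch.\ 2]{Ch}. Here stability is known for $(d,g)=(9,9)$, $(6,3)$ and $(7,5)$ \cite{Ne,El1,BE}, and the (semi)stability of normal bundles of curves defined by a matrix of {\em linear} forms is treated in \cite{El1} and \cite{KM}. To our knowledge, the case of an arbitrary Hilbert function has remained open.
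\par
We show that the normal bundle of a general projectively normal curve, other than the twisted cubic, is stable if and only if $\Delta>0$ and semistable if and only if $\Delta\geq0$ (Theorem \ref{acm}). This is deduced from a criterion which also applies to curves with a small Hartshorne--Rao module (Theorem \ref{main}). Some hypothesis on the component is necessary: there are components with $\Delta=1$ on which {\em every} normal bundle is unstable, by as large a margin as we wish (Theorem \ref{counter}).
\par
The proof of stability uses no degeneration. We differentiate a destabilising subbundle while the curve moves on its surfaces of degree $s$. This is the method of Grauert and M\"ulich \cite{GM,Ba,Fl}, which ordinarily yields only a bound on the instability. We obtain an exact answer by determining all possible derivatives, and then evaluating them on those deformations of a resolution of $C$ which do not move the curve.
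\par
The possible derivatives correspond to ruled surfaces of low degree through $C$, and in \S\ref{ruled} we show that these are cones. In \S\ref{sub} we deduce that a destabilising subbundle comes from a surface of degree $s$. Section \ref{link} recalls linkage and deals with curves lying on a pencil of such surfaces. The stability theorems are proved in \S\ref{stability}, and the counterexamples are constructed in \S\ref{triple}.

\begin{remark} We work over $\cx$. The letter $C$ always denotes a smooth connected curve in $\oP^3$; other curves are only assumed to be locally Cohen--Macaulay of pure dimension $1$. We write $S=\cx[x,y,z,w]$ and $V=S_1$.\end{remark}

\section{Ruled surfaces containing a space curve\label{ruled}}

Let $R=\bigoplus_k H^0(\sO_C(k))$, let $l\in V$ be general, and let $\Gamma=C\cap\{l=0\}$. We denote by $\delta$ the dimension of the cokernel of multiplication by $l$ on the Hartshorne--Rao module $\bigoplus_kH^1(\sI_C(k))$, and by $b$ the least degree of a minimal syzygy of the ideal of $\Gamma$ in the plane $\{l=0\}$.

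\begin{definition} The curve $C$ is {\em admissible} if
\begin{itemize}
\item[(i)] $s\geq3$ and $H^1(\sI_C(k))=0$ for all $k<s$;
\item[(ii)] $b\geq\delta+5$.
\end{itemize}\label{adm}\end{definition}

Condition (i) says that $R_k=S_k$ for $k<s$. It implies that $g>0$, since a linearly normal rational curve lies on a quadric. It also implies that $\Gamma$ lies on no plane curve of degree $s-1$, so that
\begin{equation} 2d\geq s(s+1)>s^2\quad\text{and}\quad b\geq s+1.\label{bounds}\end{equation}
In particular, (ii) follows from (i) as soon as $s\geq\delta+4$.
\par
For $k\geq1$ let $M_k$ be the kernel of the evaluation map $S_k\otimes\sO_C\to\sO_C(k)$. Its fibre $M_{k,p}$ consists of the forms vanishing at $p$. Any $v\in V^\ast$ restricts to a homomorphism $v:M_1\to\sO_C$. A line bundle quotient of $M_1$ amounts to the choice of a line through each point of $C$, and $v$ corresponds to the cone with vertex $[v]$. The next result is proved by Castelnuovo's method of counting conditions on a plane section (cf.\ \cite{CL}).

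\begin{proposition} Let $C$ be admissible, let $\Xi$ be a line bundle on $C$ with $\deg\Xi\leq0$, and let $\theta:M_1\to\Xi$ be a nonzero homomorphism. Then $\theta=\iota\cdot v$ for some $v\in V^\ast$ and some rational section $\iota$ of $\Xi$.\label{cone}\end{proposition}
\begin{proof} Replacing $\Xi$ by the image of $\theta$, we may assume that $\theta$ is surjective. The rank $2$ bundle $\sV=(V\otimes\sO_C)/\Ker\theta$ is an extension
$$0\to\Xi\to\sV\to\sO_C(1)\to0.$$
Since $\sV$ is generated by $V$, a general $l\in V$ is a nowhere vanishing section of $\sV$. Along $\Gamma$ this section lies in $\Xi$, and we use it to trivialise $\Xi|_\Gamma$. Let $U_k\subset H^0(\sO_\Gamma(k))$ be the image of $H^0(\Xi(k))$, and let $A_k\subset H^0(\sO_\Gamma(k))$ be the image of $S_k$. For $l'\in V$, the section $p\mapsto l'(p)l-l(p)l'$ of $M_1(1)$ is sent by $\theta$ to a section of $\Xi(1)$ which restricts to $l'$ on $\Gamma$. Thus $A_1\subset U_1$. As $\bigoplus U_k$ is an $S$-module, $A_k\subset U_k$ for all $k\geq1$.
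\par
We have $\dim U_k=h^0(\Xi(k))-h^0(\Xi(k-1))$, while $\bigoplus A_k$ is a subspace of codimension $\delta$ in $R/lR$. Hence, for large $n$,
$$\sum_{k=0}^n\dim U_k=\dim R_n+\deg\Xi,\qquad\sum_{k=0}^n\dim A_k=\dim R_n-\delta.$$
Subtracting, and using $\dim A_0=1$, we get
\begin{equation}\dim U_0+\sum_{k\geq1}\dim U_k/A_k=\deg\Xi+\delta+1\leq\delta+1.\label{count}\end{equation}
Now $\bigoplus_{k\geq1}U_k/A_k$ is a submodule of $\bigoplus_kH^1(\oP^2,\sI_\Gamma(k))$. If $b_j\geq b$ are the degrees of the minimal syzygies of $\Gamma$, the latter module embeds into $\bigoplus_{j,k}H^2(\sO_{\oP^2}(k-b_j))$. Therefore none of its nonzero elements of degree less than $b-3$ is annihilated by $V$. If $U_1\neq A_1$, it follows that $U_k\neq A_k$ for $1\leq k\leq b-3$. Since $b-3\geq\delta+2$, this contradicts \eqref{count}. Hence $\dim U_1=3$.
\par
Suppose first that $H^0(\Xi)=0$. Then $\det\sV\simeq\Xi(1)$ has exactly $3$ independent sections. The map from $C$ to the Klein quadric, which sends $p$ to the line $\ell_p\ni p$ cut out by $\Ker\theta_p$, has therefore its image in a plane of $\oP^5$. If this plane were not contained in the Klein quadric, the image would be a point, a line or a conic, and all the $\ell_p$ would lie on a quadric surface. This is impossible, since $s\geq3$. For the same reason the $\ell_p$ are not coplanar. Hence they pass through a common point $[v]$. For $p\neq[v]$ the functionals $\theta$ and $v$ have the same kernel on $M_{1,p}$, as required.
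\par
Suppose now that $H^0(\Xi)\neq0$, so that $\Xi\simeq\sO_C$. The Koszul presentation of $M_1$ gives
$$\Hom(M_1,\sO_C)=\Ker\bigl(\Lambda^2V^\ast\otimes R_1\to\Lambda^3V^\ast\otimes R_2\bigr).$$
Since $R_1=S_1$ and $R_2=S_2$, this kernel is $V^\ast$, by the exactness of the Koszul complex of $S$.
\end{proof}

\begin{corollary} Let $C$ be admissible and $\deg\Xi\leq0$. If $\Hom(M_1,\Xi)=0$, then $H^0(\Xi)=0$ and $\Hom(M_k,\Xi)=0$ for all $k\geq 1$. Otherwise, $\Xi$ has a nonzero rational section $\iota$ such that:
\begin{itemize}
\item[(i)] $\iota$ has at most one zero, and $H^0(\Xi)\subset\cx\iota$;
\item[(ii)] every homomorphism $M_k\to\Xi$, $k\geq1$, is of the form $u\mapsto\tau(u)\iota$ for some $\tau\in S_k^\ast$.
\end{itemize}\label{iota}\end{corollary}
\begin{proof} The first statement holds because $\Hom(M_1,\sO_C)\neq0$ and the multiplication $S_{k-1}\otimes M_1\to M_k$ is surjective.
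\par
Let $\iota v$ be a nonzero element of $\Hom(M_1,\Xi)$. The image of $v:M_1\to\sO_C$ is $\sO_C(-D)$, where $D=C\cap\{[v]\}$ has degree at most $1$. Thus $\iota$ is a regular section of the bundle $\Xi(D)$ of degree at most $1$. It has at most one zero and, since $g>0$, it spans $H^0(\Xi(D))$.
\par
We claim that $\Hom(M_1,\Xi)\subset\iota V^\ast$. Let $\iota'v'$ be another nonzero element. If $v'\in\cx v$, we have just seen that $\iota'\in\cx\iota$. If not, use Proposition \ref{cone} to write $\iota v+\iota'v'=\iota''v''$ on $M_1$. For a general $p\in C$, the vector $\iota(p)v+\iota'(p)v'-\iota''(p)v''$ annihilates $M_{1,p}$, so it is either zero or represents the point $p$. Since $C$ is not planar, it is zero. As $v$ and $v'$ are independent, the ratio $\iota'/\iota$ is then constant. This proves the claim. Applying it to the product of $v$ with a section of $\Xi$ completes the proof of (i).
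\par
Let now $\sigma:M_k\to\Xi$ with $k\geq2$. By the claim, there is a bilinear form $B$ on $S_{k-1}\times V$ such that $\sigma_p(hl)=B(h,l)\iota(p)$ for general $p$ and all $l\in M_{1,p}$. For $h\in S_{k-2}$, the alternating form $B(hl,l')-B(hl',l)$ on $V$ vanishes on each of these hyperplanes $M_{1,p}$. A nonzero alternating form can do this only for collinear points $p$, so the form is zero. Hence $B$ factors through the multiplication $S_{k-1}\otimes V\to S_k$, which proves (ii).
\end{proof}

\section{Subbundles of the conormal bundle\label{sub}}

It is convenient to work with $N_C^\ast=\sI_C/\sI_C^2$, the slope of which is $\mu=-(2d+g-1)$. Put $W=H^0(\sI_C(s))$. An $f\in W$ defines a section $\partial f$ of $N_C^\ast(s)$, which vanishes exactly at the singular points of $\{f=0\}$ lying on $C$. If $f\neq0$, then $f$ is irreducible and $\partial f\neq0$: otherwise a factor or a nonzero partial derivative of $f$ would vanish on $C$. We denote by $\Lambda_f\subset N_C^\ast$ the line subbundle spanned generically by $\partial f$. If $z(f)$ is the number of zeros of $\partial f$, counted with multiplicities, then
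\begin{equation}\deg\Lambda_f=-sd+z(f)=\mu-\Delta+z(f).\label{degree}\end{equation}

\begin{lemma} If $C$ is admissible and $e,f\in W$ are linearly independent, then $\partial e\wedge\partial f\neq0$.\label{tangent}\end{lemma}
\begin{proof} Otherwise the complete intersection curve $\{e=f=0\}$ is nonreduced along $C$. Then $s^2\geq2d$, contrary to \eqref{bounds}.\end{proof}

\subsection{Deforming the resolution\label{deform}}
Let $C$ be admissible. The $S$-module $R$ has depth $2$, so its minimal free resolution sheafifies to an exact sequence
$$0\to F\stackrel{\phi}{\longrightarrow}G\to\sO_{\oP^3}\oplus G_0\to\sO_C\to0,$$
in which $F,G,G_0$ are sums of line bundles. Since $R_k=S_k$ for $k<s$, all generators of $R$ other than $1$ have degree at least $s$. By minimality, there are no relations of degree less than $s$, and those of degree $s$ are the elements of $W$. Thus
$$G=\bigl(W\otimes\sO(-s)\bigr)\oplus G',$$
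and all summands of $G'$ and of $F$ are of the form $\sO(-c)$ with $c>s$.
\par
The map of sheaves $G\to G_0$ is surjective, because the cokernel of the corresponding map of modules is the Hartshorne--Rao module. Its kernel $E$ is a subbundle of $G$ containing $W\otimes\sO(-s)$, and we obtain an exact sequence
$$0\to F\stackrel{\phi}{\longrightarrow}E\to\sI_C\to0.$$
We write $\pi:E|_C\to N_C^\ast$ for the induced surjection, the kernel of which is the image of $\phi|_C$. If $f\in W$ is viewed as a section of $E(s)$, then $\pi(f)=\partial f$.
\par
Put $H=\Hom(F,W\otimes\sO(-s))$. For $\gamma$ in a neighbourhood $\Omega$ of $0\in H$, the map $\phi+\gamma:F\to E$ still drops rank in codimension $2$. By the Hilbert--Burch theorem, its cokernel is the ideal sheaf of its degeneracy locus $C_\gamma$, and the $C_\gamma$ form a flat family $\sC\subset\Omega\times\oP^3$. After shrinking $\Omega$, they are all smooth.

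\subsection{The derivative of a subbundle}
We say that a line subbundle $\Lambda\subset N_C^\ast$ is {\em persistent} if it extends to a holomorphic family of line subbundles of conormal bundles over a neighbourhood of $C$ in the reduced Hilbert scheme (in the classical topology).

\begin{proposition} Let $C$ be admissible and let $\Lambda\subset N_C^\ast$ be a persistent line subbundle with $\deg\Lambda\geq\mu$. Then $\Lambda=\Lambda_f$ for some nonzero $f\in W$, and $\dim W\leq2$. Moreover, if $\dim W=2$ and $e,f$ is a basis of $W$, then $\partial f$ vanishes at all but at most one of the zeros of $\partial e\wedge\partial f$.\label{key}\end{proposition}
\begin{proof} Let $\rho:N_C^\ast\to Q=N_C^\ast/\Lambda$ be the projection and put $\Xi=\Lambda^\ast\otimes Q$, so that $\deg\Xi\leq0$. By persistence we have subbundles $\Lambda_\gamma\subset N^\ast_{C_\gamma}$ for small $\gamma\in H$. Let $\tilde\Lambda_\gamma\subset E|_{C_\gamma}$ be their preimages. These define a holomorphic map, over $\oP^3$, from $\sC$ to the bundle of hyperplanes in $E$.
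\par
Let $\sM\subset H\otimes\sO_C$ be the subbundle with fibres $\sM_p=\{\gamma\,;\,\gamma_p=0\}$. It is a direct sum of bundles $M_k$ with $k\geq1$. If $\gamma\in\sM_p$, then $(t\gamma,p)\in\sC$ for all small $t$, and the hyperplanes $\tilde\Lambda_{t\gamma,p}\subset E_p$ all contain $\im\phi_p$. Their derivative at $t=0$ therefore lies in $\Hom(\Lambda_p,Q_p)$. In other words, the differential of the above map restricts to a homomorphism
$$\sigma:\sM\to\Xi.$$
\par
We compute $\sigma$ on deformations which leave $C$ fixed. Put $Y=\Hom(G,\sO(-s))$. An element $\eta\in W\otimes Y$ defines an endomorphism of $E$, namely
$$E\subset G\to W\otimes\sO(-s)\subset E,$$
and $\eta\phi\in H$. For small $\eta$ the map $1+\eta$ is an automorphism of $E$, and $\phi+\eta\phi=(1+\eta)\phi$. Hence $C_{\eta\phi}=C$, and $(1+\eta)^{-1}\tilde\Lambda_{\eta\phi}$ is the preimage under $\pi$ of a line subbundle of $N_C^\ast$, which depends holomorphically on $\eta$. The derivative of this family at $\eta=0$ is a linear map $c:W\otimes Y\to H^0(\Xi)$. If $\eta_p\phi_p=0$ at some $p\in C$, then $\eta_p$ induces an endomorphism of $N^\ast_{C,p}$, and hence a map $\bar\eta_p:\Lambda_p\to Q_p$. The Leibniz rule gives
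\begin{equation}\sigma_p(\eta\phi)=\bar\eta_p+c(\eta)(p).\label{leibniz}\end{equation}
\par
We now apply Corollary \ref{iota} to $\sigma$ and to $c$. Together with \eqref{leibniz}, it provides a nonzero rational section $\iota$ of $\Xi$ and a linear form $\chi$ on $W\otimes Y$ such that
\begin{equation}\bar\eta_p=\chi(\eta)\,\iota(p)\quad\text{whenever $p\in C^\circ$ and $\eta_p\phi_p=0$}.\label{chi}\end{equation}
Here $C^\circ$ is the complement of the zeros and poles of $\iota$. If $\Hom(M_1,\Xi)=0$, we take $\chi=0$ and $\iota$ arbitrary. Thus, if $\chi\neq0$, then $\iota$ has at most one zero. The point of \eqref{chi} is that $\chi$ does not depend on $p$.
\par
We have $Y=W^\ast\oplus Y'$, where $Y'=\Hom(G',\sO(-s))$ is a direct sum of spaces $S_k$ with $k\geq1$. If $y\in Y'$ vanishes at a point of $C^\circ$, then $\chi(e\otimes y)=0$ for all $e\in W$, by \eqref{chi}. Such $y$ span $Y'$. Consequently, there is an endomorphism $X$ of $W$ such that
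$$\chi(e\otimes y)=y(Xe)\quad\text{for all $e\in W$, $y\in Y$}.$$
Fix $p\in C^\circ$, a trivialisation of $\sO(-s)$ at $p$, and a nonzero $\lambda\in\Lambda_p$. Let $\kappa$ be any linear form on $N^\ast_{C,p}$. Since $G^\ast(-s)$ is globally generated, there is a $y\in Y$ which restricts to $\kappa\circ\pi_p$ on $E_p$. Then $\eta=e\otimes y$ satisfies $\eta_p\phi_p=0$, and \eqref{chi} reads
$$\kappa(\lambda)\,\rho\bigl(\partial e(p)\bigr)=\kappa\bigl(\partial(Xe)(p)\bigr)\,\iota(p)(\lambda).$$
Write $\rho(\partial e(p))=a\,\iota(p)(\lambda)$ with $a\in\cx$. As $\kappa$ is arbitrary, we find that $\partial(Xe)(p)=a\lambda$. This means that, over $C^\circ$,
\begin{equation}\partial(Xe)=\nu(\partial e)\quad\text{for all $e\in W$},\label{nu}\end{equation}
where $\nu=\iota^{-1}\circ\rho$ is an endomorphism of $N_C^\ast|_{C^\circ}$ with kernel and image equal to $\Lambda$.
\par
Since $\partial$ is injective on $W$ and $\nu^2=0$, we have $X^2=0$. Moreover, a nonzero $f$ belongs to $\Ker X$ if and only if $\Lambda_f=\Lambda$. Lemma \ref{tangent} shows that $\dim\Ker X\leq1$. Hence $\Ker X=\cx f$ for some $f\neq0$, $\Lambda=\Lambda_f$, and $\dim W\leq2$.
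\par
Finally, let $\dim W=2$. Then $X\neq0$, so $\chi\neq0$ and $\iota$ has at most one zero. After rescaling $e$ we have $Xe=f$, and \eqref{nu} gives $\rho(\partial e)=\iota\cdot\partial f$, where $\partial f$ is viewed as a section of $\Lambda(s)$. A zero of $\partial e\wedge\partial f$ is a zero of $\partial f$ or of $\rho(\partial e)$, and hence a zero of $\partial f$ or of $\iota$.
\end{proof}

\section{Interlude: linkage\label{link}}

We recall some standard facts from \cite{PS} and \cite{Mi}. Let $Z$ be a complete intersection of surfaces of degrees $m$ and $n$, which contains a curve $C'\neq Z$. The annihilator of $\sI_{C'}/\sI_Z$ is the ideal of a curve $C''$, the {\em link} of $C'$ in $Z$, and $C'$ is in turn the link of $C''$. We have
\begin{equation}\sI_{C''}/\sI_Z\simeq\omega_{C'}(4-m-n),\qquad H^1(\sI_{C''}(k))\simeq H^1(\sI_{C'}(m+n-4-k))^\ast,\label{dual}\end{equation}
and the degrees and arithmetic genera satisfy
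\begin{equation}d'+d''=mn,\qquad 2(g''-g')=(m+n-4)(d''-d').\label{genus}\end{equation}
If $C'\subset Z$ vary in flat families, then so does $C''$ \cite{Kl}.
\par
The next lemma will rule out the case $\dim W=2$ of Proposition \ref{key}.

\begin{lemma} Let $\sU$ be an open subset of the Hilbert scheme consisting of admissible curves with the same $s$, with $\dim W=2$ and $d\neq s^2$. Suppose that each of them lies on a surface of degree $s$ which is smooth along it. If $\sU\neq\emptyset$, then $\sU$ contains a curve with four distinct points $p_1,\dots,p_4$ such that, for a basis $e,f$ of $W$:
\begin{itemize}
\item[(i)] $\partial e\wedge\partial f$ vanishes at each $p_i$;
\item[(ii)] no surface of the pencil $W$ is singular at two of the $p_i$.
\end{itemize}\label{pencil}\end{lemma}
\begin{proof} Let $C\in\sU$, let $Z$ be the complete intersection defined by $W$, and let $C'$ be the link of $C$ in $Z$. By \eqref{bounds}, $C'$ does not contain $C$, so it coincides with $Z$ at its generic points. From \eqref{dual} we get
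$$H^1(\sI_{C'}(s-3))\simeq H^1(\sI_C(s-1))^\ast=0,\qquad H^1(\sO_{C'}(s-4))\simeq H^0\bigl((\sI_C/\sI_Z)(s)\bigr)^\ast=0.$$
Hence $\sI_{C'}$ is $(s-2)$-regular, and $\sI_{C'}(s-2)$ is globally generated. Let $e,f$ be general elements of $H^0(\sI_{C'}(s))$ and let $C''$ be the link of $C'$ in $\{e=f=0\}$. These links form a flat family with an irreducible base, and $C$ is one of its members. Therefore $C''\in\sU$, and $e,f$ is a basis of $H^0(\sI_{C''}(s))$. We show that $C''$ has the required properties.
\par
For $p\in C'$ let $\Phi_p$ be the fibre of $\sI_{C'}(s)$ at $p$. Its dimension is at least $2$, with equality outside a finite set. The pullback of $\sI_{C'}(s)$ to the normalisation of a component of $C'_{\rm red}$ is, modulo torsion, a vector bundle of rank $2$. Its twist by $\sO(-2)$ is globally generated, so its degree is at least $4$. By Bertini's theorem, the section $e\wedge f$ of its determinant has simple zeros, which avoid any given finite set. We obtain distinct points $p_1,\dots,p_4\in C'$ such that $e$ and $f$ are dependent in $\Phi_{p_i}$. These points lie in the support of $\sI_{C'}/(e,f)$, i.e.\ on $C''$. A member $f_i$ of the pencil which vanishes in $\Phi_{p_i}$ is singular at $p_i$, and this proves (i).
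\par
Since some member of the pencil is smooth at $p_i$, $f_i$ is the only one which is singular there. For $p\neq q$ in $C'$, the map $H^0(\sI_{C'}(s))\to\Phi_p\oplus\Phi_q$ is surjective, because $\sI_{C'}(s-1)$ is globally generated. The forms which vanish in two distinct fibres therefore make up a cone of codimension at least $4-2=2$. A general pencil meets this cone only in $0$, and (ii) follows.
\end{proof}

\section{Stability of normal bundles\label{stability}}

Combining the last two sections, we obtain the following criterion.

\begin{theorem} Let $\sH$ be an irreducible component of the Hilbert scheme of smooth connected curves in $\oP^3$. Suppose that a general $C\in\sH$ is admissible and lies on a surface of degree $s$ which is smooth along $C$. Then, for a general $C\in\sH$, the bundle $N_C$ is stable if and only if $g<d(s-2)+1$, and semistable if and only if $g\leq d(s-2)+1$.\label{main}\end{theorem}
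\begin{proof} Let $n$ denote the maximal degree of a line subbundle of $N_C^\ast$; it is upper semicontinuous on $\sH$. Choose a nonempty Zariski open subset $\sU\subset\sH$ which meets no other component, on which the hypotheses hold, and on which $s$, $\dim W$ and $n$ are constant. The subbundles of degree $n$ are parametrised by a relative Quot scheme, which surjects onto $\sU_{\rm red}$. By generic smoothness, we can shrink $\sU$ so that this map has a local holomorphic section near every point. Then every $C\in\sU$ has a persistent subbundle $\Lambda$ of degree $n$.
\par
By \eqref{degree}, $n\geq\mu-\Delta$. It is enough to show that $n\geq\mu$ implies $n=\mu-\Delta$. Suppose that $n\geq\mu$. Proposition \ref{key} applies to every $C\in\sU$, so that $\Lambda=\Lambda_f$ and $\dim W\leq2$. If $\dim W=1$, then $z(f)=0$ by hypothesis, and $n=\mu-\Delta$. If $\dim W=2$ and $d=s^2$, then $C$ is a complete intersection, $N_C^\ast\simeq\sO_C(-s)^{\oplus2}$, and again $n=-sd=\mu-\Delta$. The remaining case $\dim W=2$, $d\neq s^2$ does not occur. Indeed, on the curve provided by Lemma \ref{pencil}, Proposition \ref{key} would force $\partial f$ to vanish at three of the points $p_i$.
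\end{proof}

\subsection{Projectively normal curves}
Projective normality is an open condition, and the smooth projectively normal curves with a given Hilbert function form an irreducible open subset of the Hilbert scheme \cite{Ell}. We call such a curve {\em general} if it is general in this subset. The following fact is known (cf.\ \cite{GP,HS}); we include a short proof.

\begin{lemma} A general projectively normal curve $C$ lies on a surface of degree $s$ which is smooth along $C$.\label{smooth}\end{lemma}
\begin{proof} The condition is open among curves with a given Hilbert function, so it suffices to find one such curve satisfying it. Start with any $C$, and with a minimal resolution
$$0\to\bigoplus_{j=1}^t\sO(-b_j)\stackrel{\phi}{\longrightarrow}\bigoplus_{i=0}^t\sO(-a_i)\to\sI_C\to0,$$
where $s=a_0\leq\dots\leq a_t$ and $b_1\leq\dots\leq b_t$. Put $r_j=\max\{i\,;\,a_i<b_j\}$. The sequence $r_j$ is nondecreasing, and $\phi_{ij}=0$ for $i>r_j$. Let $\phi'$ be the square matrix obtained by deleting the row $i=0$. Its determinant $f$ is a nonzero element of $W$, and hence irreducible. Therefore $\phi'$ has no zero row and is not block triangular, i.e.\ $r_t=t$ and $r_j\geq j+1$ for $j<t$.
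\par
Let $P$ be the space of complex $t\times t$ matrices whose $(i,j)$ entry vanishes for $i>r_j$. We claim that the matrices of corank at least $2$ have codimension at least $4$ in $P$. A $2$-dimensional subspace of $\cx^t$ has a basis whose last nonzero coordinates are in positions $j_1<j_2$, and the subspaces with given $j_1,j_2$ depend on $j_1+j_2-3$ parameters. Vanishing on such a subspace expresses the columns $j_1$ and $j_2$ of a matrix through the preceding ones, and so imposes $r_{j_1}+r_{j_2}\geq j_1+j_2+1$ independent conditions on $P$. This proves the claim.
\par
Now replace the entries $\phi_{ij}$, $i\leq r_j$, by general forms of the same degrees. We obtain a smooth projectively normal curve with the same Hilbert function. By the claim, $\phi'_p$ has corank at most $1$ at every $p\in\oP^3$. At a point $p$ of the curve $\phi_p$ has rank $t-1$, and $\partial f(p)$ is the class of the $0$-th basis vector in its cokernel. If this class were zero, $\phi'_p$ would have rank $t-2$. Hence $\partial f$ has no zeros.
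\end{proof}

\begin{theorem} Let $C\subset\oP^3$ be a general projectively normal curve, other than the twisted cubic. Then $N_C$ is stable if and only if $g<d(s-2)+1$, and semistable if and only if $g\leq d(s-2)+1$.\label{acm}\end{theorem}
\begin{proof} The conditions are necessary by \eqref{degree}. We have $\delta=0$, and $\Gamma$ has the same graded Betti numbers as $C$. If $s\geq4$, then $C$ is admissible by \eqref{bounds}. If $s=3$ and $\dim W\leq2$, then $b\geq5$, since there is no linear syzygy between two distinct irreducible cubics, and $C$ is again admissible. In these cases the result follows from Theorem \ref{main} and Lemma \ref{smooth}.
\par
Let $s=3$ and $\dim W\geq3$. The $h$-vector of $C$ (the first difference of the Hilbert function of $\Gamma$) begins with $1,2,3,4-\dim W$. Once the $h$-vector of an integral projectively normal curve starts to decrease, it decreases strictly until it reaches $0$ \cite{GP}. Hence it is $(1,2,3)$ or $(1,2,3,1)$, and $(d,g)$ is $(6,3)$ or $(7,5)$. In the first case $\sO_C(1)$ is nonspecial, and in the second it is $\omega_C(-q)$ for a point $q$. Both families therefore have general moduli, and $N_C$ is stable by \cite{El1} and \cite{BE} (see also \cite[Thm.\ 1]{CLV}).
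\par
Finally, if $s\leq2$ and $\Delta\geq0$, then $C$ is a line, a twisted cubic, or an elliptic quartic. For the line and the quartic $\Delta=0$ and $N_C\simeq\sO_C(s)^{\oplus2}$.
\end{proof}

The twisted cubic has $\Delta=1$ and $N_C\simeq\sO_{\oP^1}(5)^{\oplus2}$, so it is an exception only to the statement about stability.

\begin{example} In terms of the $h$-vector we have $\Delta=\sum_k(s-1-k)h_k$. For $s=3$, the $h$-vectors with $\Delta>0$ are $(1,2,3)$, $(1,2,3,1)$, $(1,2,3,2)$ and $(1,2,3,3)$. The last one has $\Delta=1$ and belongs to Newstead's curve \cite{Ne}. The $h$-vector $(1,2,3,4,4,3)$ has $(d,g)=(17,35)$ and $\Delta=0$, so that the general normal bundle is strictly semistable.\end{example}

\section{Triple lines and unstable components\label{triple}}

By \eqref{degree}, Hartshorne's criterion fails on a component if the surface of degree $s$ is forced to have more than $\Delta\geq0$ singular points on the curve. We produce such points by linking to triple lines which cannot be deformed to local complete intersections. The construction of triple lines used below is that of B\u{a}nic\u{a} and Forster \cite{BF}, and their deformations were studied by Nollet \cite{No}; we prove the little that we need.
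\par
Let $L=\{x=y=0\}$, $q=xz^2-yw^2$, and let $L_2$ be the double line with ideal $(x^2,xy,y^2,q)$. Then $\sI_L/\sI_{L_2}\simeq\sO_L(1)$ via $x\mapsto w^2$, $y\mapsto z^2$. Moreover $\sI_{L_2}/\sI_L\sI_{L_2}\simeq\sO_L(2)\oplus\sO_L(-3)$, where the first summand is the square of $\sI_L/\sI_{L_2}$ and the second is generated by $q$. We define $\sI_T$ to be the kernel of the surjection $\sI_{L_2}\to\sO_L(3)$ given by
$$x^2\mapsto zw^4,\quad xy\mapsto z^3w^2,\quad y^2\mapsto z^5,\quad q\mapsto w^6.$$
The sheaf $\sO_T$ has a filtration with quotients $\sO_L$, $\sO_L(1)$, $\sO_L(3)$. Hence $T$ is a curve with
\begin{equation}\deg T=3,\qquad\chi(\sO_T)=7,\qquad H^0(\sO_T(-4))=0.\label{T}\end{equation}
The ideal $(z^2,w^2)$ contains all binary quartics, and $(z^5,z^3w^2,zw^4,w^6)$ contains all binary sextics. Thus $S_3\to H^0(\sO_T(3))$ is surjective. Since also $H^1(\sO_T(2))=0$, the sheaf $\sI_T$ is $4$-regular.
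\par
On the chart $z=1$ the ideal of $T$ is $(q-w^6y^2,y^3)$. At the remaining point of $L$ we set $w=1$ and use the local coordinates $u=q$, $x$, $z$. There the ideal is
\begin{equation}(u^2,\;ux,\;zu-x^2).\label{local}\end{equation}

\begin{lemma} Any curve $T'\subset\oP^3$ satisfying \eqref{T} has a point at which its embedding dimension is $3$ and it is not a local complete intersection.\label{rigid}\end{lemma}
\begin{proof} A reduced curve has $\chi(\sO)$ at most equal to its degree, so $T'$ is not reduced. If $T'_{\rm red}$ had degree $2$, the nilradical of $\sO_{T'}$ would be a line bundle on a line, with Euler characteristic at least $5$. This contradicts $H^0(\sO_{T'}(-4))=0$. Hence $T'$ is supported on a line. If it were everywhere locally contained in a smooth surface, the powers of the nilradical would filter $\sO_{T'}$ with quotients $\sO$, $\sO(a)$, $\sO(2a)$, and $\chi(\sO_{T'})=3a+3\neq7$. Thus $T'$ has a point of embedding dimension $3$. Its multiplicity there is $3$, whereas the intersection of two singular surface germs has multiplicity at least $4$.
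\end{proof}

\begin{theorem} For every $k\geq1$ there is an irreducible component $\sH$ of the Hilbert scheme of smooth connected curves in $\oP^3$, with $g\geq2$, such that:
\begin{itemize}
\item[(i)] a general member of $\sH$ satisfies $g=d(s-2)$, i.e.\ $\Delta=1$;
\item[(ii)] the conormal bundle of every member of $\sH$ has a line subbundle of degree at least $\mu+k-1$.
\end{itemize}
In particular, no member of $\sH$ has a stable normal bundle and, if $k\geq2$, none has a semistable one.\label{counter}\end{theorem}
\begin{proof} Let $C'$ be the disjoint union of $k$ projective transforms $T_1,\dots,T_k$ of $T$ and of a smooth connected curve $D$ of genus $7k-1$. Let $n\geq5$ be the degree of $D$. Then $C'$ has degree $d'=3k+n$ and $\chi(\sO_{C'})=2$, i.e.\ $g'=-1$. Put $m=2d'-2$.
\par
The sheaf $\sI_D$ is $n$-regular \cite{GLP}. Regularity is subadditive for ideal sheaves of disjoint subschemes, as one sees by tensoring a linear resolution \cite[\S1.8]{La} of one of them with the other. Hence $\sI_{C'}$ is $(4k+n)$-regular. Since $4k+n\leq m-3$, it is $(m-3)$-regular. Let $f\in H^0(\sI_{C'}(m))$ and $f'\in H^0(\sI_{C'}(m+1))$ be general, and let $C$ be the link of $C'$ in $Z=\{f=f'=0\}$.
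\par
We first check that $C$ is smooth. Let $P=\operatorname{Proj}\operatorname{Sym}\sI_{C'}$. Near a point where the ideal of $C'$ is $(u,v^j)$ in local coordinates ($j=1$ or $3$), $P$ is the hypersurface $\beta u=\alpha v^j$, with $[\alpha,\beta]\in\oP^1$. Its singular locus has dimension at most $1$. Near one of the $k$ points of type \eqref{local}, $P$ is given by
$$\alpha x-\beta u=\alpha z-\beta x-\gamma u=0,\qquad[\alpha,\beta,\gamma]\in\oP^2,$$
and it is a smooth threefold where $\alpha\neq0$. Altogether, $P$ is a smooth threefold outside a closed subset of dimension at most $1$. The forms $f$ and $f'$ are general members of base point free linear systems on $P$. By Bertini's theorem, their common zero scheme $\operatorname{Proj}\operatorname{Sym}(\sI_{C'}/\sI_Z)$ is a smooth curve. On the other hand, by a dimension count, $f$ is nonzero in every $2$-dimensional fibre of $\sI_{C'}$, and $f,f'$ are independent in the $k$ fibres of dimension $3$. Hence $\sI_{C'}/\sI_Z$ is locally cyclic, and this smooth curve is isomorphic to the subscheme defined by its annihilator, which is $C$.
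\par
The regularity of $\sI_{C'}$ and \eqref{dual} give
$$H^1(\sI_C(j))=0\enskip\text{for $j\leq m+1$},\qquad H^0(\sI_C(m-1))\simeq H^1(\sO_{C'}(m-2))^\ast=0.$$
Thus $C$ is connected and $s=m$. By \eqref{genus}, $d=s(s+1)-d'$ and $2g+2=(2s-3)(d-d')$. Since $2d'=s+2$, we obtain
$$2\Delta=4-d+(2s-3)d'=4-s(s+1)+(s-1)(s+2)=2.$$
Let $\sH$ be any component containing $C$. Since $H^1(\sI_C(s))=H^1(\sI_C(s+1))=0$, the forms $f$ and $f'$ extend to any small deformation of $C$. Together with the semicontinuity of $h^0(\sI_C(s-1))$, this shows that $s$ is constant near $C$, which proves (i).
\par
Let $C_t$ be a family of curves in $\sH$, parametrised by a smooth connected algebraic curve, with $C_0=C$. For small $t$, the extended forms $f_t,f'_t$ link $C_t$ to a flat family of curves $C'_t$ with $C'_0=C'$. The connected components $T_i$ of $C'$ deform to disjoint open and closed subcurves $T_{i,t}\subset C'_t$, and these satisfy \eqref{T} by semicontinuity. Let $p_i\in T_{i,t}$ be the point given by Lemma \ref{rigid}. Away from $C_t$ the curve $C'_t$ is a local complete intersection, so $p_i\in C_t$. Since $C'_t$ has embedding dimension $3$ at $p_i$, the surface $\{f_t=0\}$ is singular there. Hence $z(f_t)\geq k$, and \eqref{degree} gives $\deg\Lambda_{f_t}\geq\mu+k-1$.
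\par
The existence of a line subbundle of at least this degree is a Zariski closed condition, so it holds for all $t$. As any member of $\sH$ can be joined to $C$ by such a family, (ii) follows.
\end{proof}

\begin{example} Taking $k=1$ and a plane quintic for $D$, we get $s=14$, $d=202$ and $g=2424$.\end{example}

\begin{remark} Theorem \ref{counter} concerns curves which are general in their own component. It says nothing about more restrictive meanings of ``sufficiently general'', such as requiring $s$ to be maximal for the given $d$ and $g$. Observe also that the destabilising subbundle in these examples still comes from the surface of least degree, as in Proposition \ref{key}.\end{remark}

\begin{thebibliography}{99}

\bibitem{BE} E. Ballico and Ph. Ellia, {\em Some more examples of curves in $\oP^3$ with stable normal bundle}, J. Reine Angew. Math. 350 (1984), 87--93.

\bibitem{BF} C. B\u{a}nic\u{a} and O. Forster, {\em Multiplicity structures on space curves}, Contemp. Math. 58 (1986), 47--64.

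\bibitem{Ba} W. Barth, {\em Some properties of stable rank-2 vector bundles on $\oP_n$}, Math. Ann. 226 (1977), 125--150.

\bibitem{Ch} L. Chiodera, {\em Some questions in algebraic geometry (vector bundles, normal bundles and fat points)}, Ph.D. thesis, Universit\`a di Ferrara.

\bibitem{CL} C. Ciliberto and R. Lazarsfeld, {\em On the uniqueness of certain linear series on some classes of curves}, in: Complete intersections, Lecture Notes in Math. 1092, Springer, 1984, 198--213.

\bibitem{CLV} I. Coskun, E. Larson and I. Vogt, {\em Stability of normal bundles of space curves}, Algebra Number Theory 16 (2022), 919--953.

\bibitem{El1} Ph. Ellia, {\em Exemples de courbes de $\oP^3$ \`a fibr\'e normal semi-stable, stable}, Math. Ann. 264 (1983), 389--396.

\bibitem{El2} Ph. Ellia, {\em Double structures and normal bundle of space curves}, J. London Math. Soc. (2) 58 (1998), 18--26.

\bibitem{Ell} G. Ellingsrud, {\em Sur le sch\'ema de Hilbert des vari\'et\'es de codimension $2$ dans $\oP^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975), 423--431.

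\bibitem{EH} G. Ellingsrud and A. Hirschowitz, {\em Sur le fibr\'e normal des courbes gauches}, C. R. Acad. Sci. Paris S\'er. I Math. 299 (1984), 245--248.

\bibitem{Fl} H. Flenner, {\em Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984), 635--650.

\bibitem{GM} H. Grauert and G. M\"ulich, {\em Vektorb\"undel vom Rang $2$ \"uber dem $n$-dimensionalen komplex-projektiven Raum}, Manuscripta Math. 16 (1975), 75--100.

\bibitem{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, {\em On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.

\bibitem{GP} L. Gruson and C. Peskine, {\em Genre des courbes de l'espace projectif}, in: Algebraic geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978, 31--59.

\bibitem{Ha} R. Hartshorne, {\em Classification of algebraic space curves, III}, in: Algebraic geometry and its applications, Springer, 1994, 113--120.

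\bibitem{HS} R. Hartshorne and E. Schlesinger, {\em Gonality of a general ACM curve in $\oP^3$}, Pacific J. Math. 251 (2011), 269--313.

\bibitem{Kl} J.O. Kleppe, {\em Liaison of families of subschemes in $\oP^n$}, in: Algebraic curves and projective geometry, Lecture Notes in Math. 1389, Springer, 1989, 128--173.

\bibitem{KM} J.O. Kleppe and R.M. Mir\'o-Roig, {\em On the normal sheaf of determinantal varieties}, J. Reine Angew. Math. 719 (2016), 173--209.

\bibitem{La} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Mi} J.C. Migliore, {\em Introduction to liaison theory and deficiency modules}, Birkh\"auser, 1998.

\bibitem{Ne} P.E. Newstead, {\em A space curve whose normal bundle is stable}, J. London Math. Soc. (2) 28 (1983), 428--434.

\bibitem{No} S. Nollet, {\em The Hilbert schemes of degree three curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 367--384.

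\bibitem{PS} C. Peskine and L. Szpiro, {\em Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. 26 (1974), 271--302.

\end{thebibliography}

\end{document}
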